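\documentclass[12pt]{amsart}
\usepackage{amsfonts,amssymb,amsmath,amsthm}
\usepackage[margin=3cm]{geometry}

\numberwithin{equation}{section}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{prop}[equation]{Proposition}
\theoremstyle{remark}
\newtheorem{rmk}[equation]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\g}{\mathfrak g}
\newcommand{\h}{\mathfrak h}
\newcommand{\m}{\mathfrak m}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\Cas}{\operatorname{Cas}}
\newcommand{\Ric}{\operatorname{Ric}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\SO}{\mathrm{SO}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\ip}{\mathbin{\lrcorner}}
\newcommand{\hn}{\hat\nabla}

\begin{document}

\title[Linear instability via the metric cone]{Linear instability of Sasaki Einstein and nearly parallel ${\rm G}_2$ manifolds via the metric cone}
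\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give short proofs of the instability theorems of Semmelmann, Wang and Wang. Suppose that the cone over a closed $n$-manifold is Ricci-flat and carries a parallel $p$-form, $0<p<n-1$. We show that contraction with this form sends harmonic $p$-forms to transverse traceless eigentensors of the Einstein operator with eigenvalue $-p(n-1-p)$. The case $p=2$ gives the theorem on Sasaki Einstein manifolds, and the case $p=4$ the one on nearly parallel ${\rm G}_2$ manifolds. The Berger space $\SO(5)/\SO(3)_{irr}$ is destabilized by a Pfaffian.
\end{abstract}

\maketitle

\section{\bf Introduction}

This article concerns the stability of Einstein metrics with real Killing spinors. Semmelmann, Wang and Wang \cite{SWW22} proved that large classes of these metrics are unstable for topological reasons, and that the Berger space is unstable as well. Our purpose is to give simpler proofs of all three of their theorems. A general account of the subject can be found in the survey \cite{SS25}.

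Let $(M^n,g)$ be a closed connected Einstein manifold with $\Ric=Eg$. A symmetric $2$-tensor $h$ is {\em transverse traceless} (TT) if $\tr h=0$ and $\delta h=0$. The {\em coindex} of $g$ is the largest dimension of a space of TT-tensors whose nonzero elements all satisfy
\begin{equation}\label{instability}
\langle \nabla^*\nabla h-2\mathring Rh,h\rangle_{L^2}=\langle(\Delta_L-2E)h,h\rangle_{L^2}<0,
\end{equation}
where $\Delta_L$ is the Lichnerowicz Laplacian. The metric is {\em linearly unstable} if its coindex is positive, and {\em linearly stable} otherwise. By \cite{CHI04} and \cite{Kr15}, a linearly unstable Einstein metric with $E>0$ is dynamically unstable under the Ricci flow.

An Einstein manifold is {\em Sasaki Einstein} if its metric cone is K\"ahler. In \cite{SWW22} the definition is phrased in terms of $K$-contact Einstein metrics. For complete metrics this is equivalent, by \cite{BG01}.

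\begin{thm}[\cite{SWW22}]\label{SE}
The coindex of a complete Sasaki Einstein manifold of dimension greater than $3$ is at least $b_2$. In particular, if $b_2>0$ then the metric is linearly and dynamically unstable.
\end{thm}

A Riemannian $7$-manifold is {\em nearly parallel ${\rm G}_2$} if its metric is induced by a ${\rm G}_2$-form $\varphi$ with $d\varphi=\lambda*\varphi$ for a constant $\lambda\ne0$. This amounts to the existence of a spin structure with a nonzero real Killing spinor \cite{FKMS97}. We do not assume simple connectivity.

\begin{thm}[\cite{SWW22}]\label{b3}
The coindex of a complete nearly parallel ${\rm G}_2$ manifold is at least $b_3$. If the metric is also Sasaki Einstein, the coindex is at least $b_2+b_3$, so that linear stability forces the manifold to be a rational homology sphere.
\end{thm}

The third theorem deals with a nearly parallel ${\rm G}_2$ manifold for which $b_2=b_3=0$.

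\begin{thm}[\cite{SWW22}]\label{Berger}
The Berger space $\SO(5)/\SO(3)_{irr}\cong\Sp(2)/\Sp(1)_{irr}$ is linearly unstable. More precisely, \eqref{instability} holds on a $5$-dimensional space of TT Killing tensors.
\end{thm}

The proofs in \cite{SWW22}, which are the only ones we know of, treat the three cases by different means. Theorem \ref{SE} uses transverse Hodge theory, a transverse Bochner vanishing theorem, and a comparison of the Laplacians of two connections. Theorem \ref{b3} uses Clifford multiplication to find the type of a harmonic form, and then the Laplacian formulas of \cite{AS12}. Theorem \ref{Berger} uses the Peter--Weyl theorem, a computer decomposition of a symmetric cube, and again \cite{AS12}.

None of these tools is needed here. Theorems \ref{SE} and \ref{b3} both come from Proposition \ref{main}, whose proof takes about a page and uses only Levi-Civita connections. The restrictions on the type of a harmonic form, which had to be established beforehand, now fall out of the same equation that gives the eigenvalue. In dimension $7$ the tensors coming from $b_2$ and from $b_3$ have the same eigenvalue, so the bound $b_2+b_3$ also requires their linear independence. This point is not discussed in the arXiv version of \cite{SWW22}, and we prove it in Section \ref{G2 section}. On the Berger space we write the tensors down explicitly, and the inequality $(a-b)^2\le2a^2+2b^2$ takes the place of the ${\rm G}_2$ calculus.

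The destabilizing tensors themselves are those of \cite{SWW22}, and so is the idea of using Killing tensors on the Berger space. Our argument on the cone combines three known ideas. The first is B\"ar's passage from Killing spinors to parallel objects on the cone \cite{Ba93}. The second is that $\Delta_L$ commutes with parallel bundle maps (see \cite{SWe19}); parallel structures are used in this way to relate forms and symmetric tensors in \cite{Wa91}, \cite{CHI04} and \cite{DWW05}. The third is separation of variables. It is used to exclude decay rates of harmonic forms on cones in \cite{Ka09} and \cite{FHN21}, and Kr\"oncke and Szab\'o \cite{KS22} use it to relate slowly decaying harmonic tensors on a Ricci-flat cone to instability of the link.

\section{\bf Ricci-flat cones with a parallel form}\label{cone section}

We identify vectors with covectors, and $\{e_i\}$ always denotes an orthonormal frame. A $2$-tensor $A$ is identified with the endomorphism $e_j\mapsto\sum_iA_{ij}e_i$, and $A_*$ is the induced derivation on tensors. Thus $A_*=\sum A_{ij}\,e_i\wedge e_j\ip\,$ on forms. We put $R_{X,Y}=[\nabla_X,\nabla_Y]-\nabla_{[X,Y]}$. On tensors of any type,
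$$
\Delta_L=\nabla^*\nabla+q(R),\qquad q(R)=-\sum\kappa_s\,(A_s)_*^2,
$$
where $\{A_s\}$ is an orthonormal eigenbasis of the curvature operator on $\Lambda^2$, with eigenvalues $\kappa_s$. On forms, $\Delta_L$ is the Hodge Laplacian. On all $2$-tensors of an Einstein manifold, symmetric or not,
$$
q(R)=2E-2\mathring R,\qquad\text{where}\quad(\mathring RB)(X,Y)=\sum B(e_i,R_{e_i,X}Y).
$$
If $\kappa_s\neq0$, then $A_s$ is a combination of the $R_{X,Y}$ and so annihilates every parallel tensor. Hence contraction with a parallel tensor commutes with $q(R)$, and therefore with $\Delta_L$.

Now let $(M^n,g)$ be closed with $E=n-1$. The cone $C=(0,\infty)\times M$ with the metric $dr^2+r^2g$ is then Ricci-flat. We identify $M$ with $\{r=1\}$, and we pull forms on $M$ back to $C$ without change of notation. Let $\hn$ and $W$ be the Levi-Civita connection and the curvature of $C$, and let $D$ be the connection induced by $\hn$ on $TC|_M$. The standard formulas for a cone say that $\hn(r\partial_r)=\mathrm{id}$, that $W$ vanishes when one of its arguments is $\partial_r$, and that for $X,Y,Z$ tangent to $M$
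\begin{equation}\label{cone}
\begin{gathered}
D_XY=\nabla_XY-g(X,Y)\partial_r,\qquad D_X\partial_r=X,\\
W_{X,Y}Z=R_{X,Y}Z-g(Y,Z)X+g(X,Z)Y.
\end{gathered}
\end{equation}
For a $k$-form $\theta$ on $M$ and any local orientation, the Hodge star of $C$ is given by
\begin{equation}\label{star}
\hat*\,\theta=\pm r^{n-2k}dr\wedge*\theta,\qquad \hat*(dr\wedge\theta)=\pm r^{n-2k}*\theta .
\end{equation}

Let $\Omega$ be a parallel $p$-form on $C$. To a $p$-form $\alpha$ on $M$ we associate the $2$-tensor
$$
B_\alpha(X,Y)=\langle X\ip\alpha,\,Y\ip\Omega\rangle
$$
on $C$, and we write $h_\alpha$ for its restriction to $TM$. Equivalently,
\begin{equation}\label{adjoint}
\langle B_\alpha,A\rangle=\langle\alpha,A_*\Omega\rangle\qquad\text{for every $2$-tensor $A$.}
\end{equation}

\begin{prop}\label{main}
Let $0<p<n-1$ and let $\alpha$ be a harmonic $p$-form on $M$. Then along $M$ the tensor $B_\alpha$ is $h_\alpha$ extended by zero, $h_\alpha$ is a symmetric TT-tensor, and
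$$
(\Delta_L-2E)\,h_\alpha=-p(n-1-p)\,h_\alpha .
$$
\end{prop}

\begin{proof}
Write $B=B_\alpha$, $h=h_\alpha$ and $\mu=p(n-1-p)>0$.

\smallskip
{\em The equation for $B$.} By \eqref{star}, $\alpha$ is closed and coclosed on $C$, hence harmonic there. Since $\Omega$ is parallel, $B$ lies in the kernel of the Lichnerowicz Laplacian of $C$, that is, $\hn^*\hn B=2\mathring WB$. The pulled back form satisfies $\hn_{\partial_r}\alpha=-\frac pr\alpha$, so $\hn_{\partial_r}B=-\frac prB$. Along $M$ we therefore get from \eqref{cone}
$$
\hn^*\hn B=D^*DB-\hn_{\partial_r}\hn_{\partial_r}B-n\hn_{\partial_r}B=D^*DB-p(p+1)B+npB,
$$
and so
\begin{equation}\label{key}
(D^*D+\mu)B=2\mathring WB .
\end{equation}

{\em Symmetry and trace.} The right side of \eqref{key} is trace-free because $C$ is Ricci-flat. It is also symmetric. Indeed, the first Bianchi identity and \eqref{adjoint} give, for $X,Y\in TC$,
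$$
(\mathring WB)(X,Y)-(\mathring WB)(Y,X)=\langle B,W_{X,Y}\rangle=\langle\alpha,(W_{X,Y})_*\Omega\rangle=0 .
$$
Thus the trace and the skew part of $B$ lie in the kernel of $D^*D+\mu$. This operator is positive on the closed manifold $M$, so both vanish. As $B(\partial_r,\cdot)=0$ by definition, symmetry shows that $B$ is $h$ extended by zero along $M$. In particular $h$ is symmetric and trace-free.

\smallskip
{\em Divergence and eigenvalue.} For any symmetric $2$-tensor $k$ on $M$, extended by zero, \eqref{cone} gives
\begin{equation}\label{Dk}
D_Xk=\nabla_Xk-dr\otimes k(X,\cdot)-k(X,\cdot)\otimes dr .
\end{equation}
Because $\alpha$ is coclosed on $C$ and $\Omega$ is parallel, the divergence of $B$ in its first argument vanishes. The radial term $(\hn_{\partial_r}B)(\partial_r,\cdot)=-pB(\partial_r,\cdot)$ of this divergence is zero. On $TM$ the remaining terms add up to $-\delta h$, by \eqref{Dk}. Hence $\delta h=0$.

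Finally, $\langle Dh,Dk\rangle=\langle\nabla h,\nabla k\rangle+2\langle h,k\rangle$ by \eqref{Dk}, and $\mathring Wh=\mathring Rh+h$ by \eqref{cone}. Pairing \eqref{key} with an arbitrary $k$ and integrating over $M$, we find
$$
\nabla^*\nabla h+2h+\mu h=2\mathring Rh+2h,
$$
which is the asserted equation.
\end{proof}

Consequently the coindex is at least $b_p$ whenever $\alpha\mapsto h_\alpha$ is injective on harmonic forms. In the next two sections this is a matter of linear algebra.

\section{\bf Sasaki Einstein manifolds with $b_2>0$}\label{SE section}

Let $(M^n,g)$ be a complete Sasaki Einstein manifold with $n>3$. Then $E=n-1$, and $M$ is compact by Myers' theorem. The cone has a parallel complex structure $J$, with K\"ahler form $\omega=\frac12d(r^2\eta)$, where $\eta$ is the contact form of $M$.

\begin{proof}[Proof of Theorem \ref{SE}]
Apply Proposition \ref{main} to the parallel $2$-form $\omega$. For a harmonic $2$-form $\alpha$ we obtain a TT-tensor with
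$$
(\Delta_L-2E)h_\alpha=-2(n-3)h_\alpha .
$$
If $h_\alpha=0$, then $B_\alpha=0$ along $M$. But $B_\alpha(X,Y)=\alpha(X,JY)$ and $J$ is invertible, so $\alpha=0$. Hence \eqref{instability} holds on a space of dimension $b_2$.
\end{proof}

\begin{rmk}
The identities $B_\alpha(\cdot,\partial_r)=0$, $\tr B_\alpha=0$ and $B_\alpha^{T}=B_\alpha$ say that $\alpha$ is horizontal, primitive and of type $(1,1)$. These are the facts that \cite{SWW22} takes from transverse Hodge theory.
\end{rmk}

\section{\bf Nearly parallel ${\rm G}_2$ manifolds with $b_3>0$}\label{G2 section}

Let $(M^7,g,\varphi)$ be a complete nearly parallel ${\rm G}_2$ manifold and put $\psi=*\varphi$. After rescaling, and changing the sign of $\varphi$ if necessary, we have $d\varphi=4\psi$. Then $E=6$, so $M$ is compact, and the $4$-form
$$
\Omega=r^3dr\wedge\varphi+r^4\psi
$$
on the cone is parallel \cite{Ba93}, \cite{FKMS97}. The only algebraic fact we need is that the stabilizer of $\psi$ in $\GL(7,\R)$ has Lie algebra $\g_2$, of dimension $14$ (see \cite{Hi01}).

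\begin{proof}[Proof of the first part of Theorem \ref{b3}]
Apply Proposition \ref{main} to $\Omega$. For a harmonic $4$-form $\gamma$ we obtain a TT-tensor with
$$
(\Delta_L-2E)h_\gamma=-8h_\gamma .
$$
By \eqref{adjoint}, $\langle h_\gamma,A\rangle=\langle\gamma,A_*\psi\rangle$ for all $2$-tensors $A$ on $M$. At each point the map $A\mapsto A_*\psi$ has rank $49-14=35=\dim\Lambda^4\R^7$, so it is onto. Thus $h_\gamma=0$ implies $\gamma=0$, and the coindex is at least $b_4=b_3$.
\end{proof}

Suppose now that $g$ is also Sasaki Einstein. No compatibility between the two structures is assumed. The tensors $h_\alpha$ of Section \ref{SE section}, formed with $\omega$, have the same eigenvalue $-8$ as the tensors $h_\gamma$, formed with $\Omega$.

\begin{lemma}\label{orth}
If $\alpha$ is a harmonic $2$-form and $\gamma$ is a harmonic $4$-form on $M$, then $\langle h_\alpha,h_\gamma\rangle_{L^2}=0$.
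\end{lemma}

\begin{proof}
Let $\Lambda$ be the adjoint of $\omega\wedge\,$ on $C$. We first check that $\omega\wedge\gamma=0$. (This also follows from a theorem of Tachibana \cite{Ta65}.) We have $\Lambda\gamma=r^{-2}a$, where $a$ is the contraction of $\gamma$ with $\frac12d\eta$ on $M$. Like $\gamma$, the form $\Lambda\gamma$ is harmonic and coclosed on $C$. Therefore
$$
\hat*\,d(r^{-2}a)=\pm2*a\pm r^{-1}dr\wedge*da
$$
is closed. This gives $d*da=0$ and hence $da=0$. Then $d\eta\wedge a$ is exact, so $\|a\|^2_{L^2}=\frac12\langle\gamma,d\eta\wedge a\rangle_{L^2}=0$. In the middle degree $|\omega\wedge\gamma|=|\Lambda\gamma|$, and the claim follows.

Next, expand $\Lambda=\frac12\sum\omega_{kl}\,e_l\ip e_k\ip\,$ on a product by the Leibniz rule:
$$
\Lambda(\alpha\wedge\Omega)=\langle\alpha,\omega\rangle\,\Omega+\alpha\wedge\Lambda\Omega-(B_\alpha)_*\Omega .
$$
Here $2\langle\alpha,\omega\rangle=\tr B_\alpha=0$ along $M$, and $\Lambda(\alpha\wedge\Omega)$ is orthogonal to $\gamma$ because $\omega\wedge\gamma=0$. By \eqref{adjoint}, at each point of $M$,
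$$
\langle h_\alpha,h_\gamma\rangle=\langle\gamma,(B_\alpha)_*\Omega\rangle=\langle\gamma,\alpha\wedge\Lambda\Omega\rangle .
$$
The $2$-form $\Lambda\Omega$ is parallel on $C$, so it equals $\frac12d(r\partial_r\ip\Lambda\Omega)$. Thus $\alpha\wedge\Lambda\Omega$ restricts to an exact form on $M$, which is $L^2$-orthogonal to $\gamma$.
\end{proof}

\begin{proof}[Proof of the second part of Theorem \ref{b3}]
By Lemma \ref{orth}, the tensors $h_\alpha+h_\gamma$ form a space of dimension $b_2+b_3$, on which $\Delta_L-2E=-8$. If $g$ is linearly stable, then $b_2=b_3=0$. Since $b_1=0$ by Bochner's theorem, Poincar\'e duality shows that $M$ is a rational homology sphere.
\end{proof}

\begin{rmk}
The same argument applies to a complete strict nearly K\"ahler $6$-manifold. Its cone carries a parallel $3$-form and a parallel $4$-form \cite{Ba93}, whose restrictions to $M$ have open $\GL(6,\R)$-orbits \cite{Hi01}. Proposition \ref{main} gives the eigenvalues $-6$ and $-4$, with multiplicities at least $b_3$ and $b_4=b_2$. This recovers the instability theorem of \cite{SWW20}.
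\end{rmk}

\section{\bf The Berger space}\label{Berger section}

Let $M=G/H$, where $G=\SO(5)$ and $H=\SO(3)$ acts irreducibly on $V=\R^5$. Then $\g=\Lambda^2V=\h\oplus\m$, with $\m$ irreducible of dimension $7$. The metric $g$ is induced by an invariant inner product on $\g$. Let $\{Z_s\}$ be an orthonormal basis of $\h$ and put $\Cas=-\sum(Z_s)_*^2$. We scale the inner product so that $\Cas=l(l+1)$ on the irreducible $H$-module of dimension $2l+1$. Thus $\Cas$ equals $2$, $6$ and $12$ on $\h$, $V$ and $\m$ respectively.

For $v\in V$ consider the quadratic form $P_v(X)=*(v\wedge X\wedge X)$ on $\g$. For a unit vector $v$, this is up to a constant the Pfaffian of $X$ on $v^\perp$. Define a symmetric $2$-tensor $h_v$ on $M$ by
$$
h_v(a_*X,a_*X)=P_v(\Ad_aX)=P_{a^{-1}v}(X),\qquad a\in G,\quad X\in\m=T_{eH}M .
$$
This is well defined, because $(ab)_*X=a_*\Ad_bX$ for $b\in H$, and it satisfies $a^*h_v=h_{a^{-1}v}$. Recall that a symmetric $2$-tensor $h$ is {\em Killing} if $(\nabla_Xh)(X,X)=0$ for all $X$.

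\begin{lemma}\label{pfaffian}
The map $v\mapsto h_v$ is injective, and each $h_v$ is a TT Killing tensor with $\Delta_Lh_v=2q(R)h_v$. At $eH$ we have $\Cas h_v=6h_v$.
\end{lemma}

\begin{proof}
The value of $h_v$ at $eH$ is $P_v|_\m$, and $v\mapsto P_v|_\m$ is an $H$-equivariant linear map $V\to\Sym^2\m^*$. This gives $\Cas h_v=6h_v$ at $eH$. It also gives $\tr h_v=0$ there, since $V$ has no nonzero invariant linear form. By $G$-equivariance, $\tr h_v=0$ everywhere.

As $V$ is irreducible, the map is injective unless it is zero. The weights of $V$ are $0,\pm1,\pm2$, so $\h$ contains $Z=v_1\wedge v_2+2v_3\wedge v_4$ for some orthonormal basis $\{v_i\}$. The element $X=2v_1\wedge v_2-v_3\wedge v_4$ commutes with $Z$ and is orthogonal to it. Hence it is orthogonal to $\R Z+[Z,\h]=\h$. So $X\in\m$, and $P_{v_5}(X)\neq0$.

The geodesics of $M$ are the curves $c(t)=a\exp(tX)H$ with $X\in\m$. Along them $h_v(\dot c,\dot c)=P_v(\Ad_aX)$ is constant. Thus $h=h_v$ is Killing, and polarization gives
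$$
(\nabla_Xh)(Y,Z)+(\nabla_Yh)(Z,X)+(\nabla_Zh)(X,Y)=0
$$
for all tangent vectors $X,Y,Z$. The trace of this identity is $2\delta h=d\tr h=0$. Now take its divergence in $X$. Since $\delta h=0$, the Ricci identity gives $\sum(\nabla^2_{e_i,Y}h)(e_i,Z)=(Eh-\mathring Rh)(Y,Z)$. We obtain $\nabla^*\nabla h=2Eh-2\mathring Rh=q(R)h$, that is, $\Delta_Lh=2q(R)h$. (This last identity for Killing tensors is well known, see \cite{HMS16}.)
\end{proof}

\begin{lemma}\label{estimate}
We have $E=\frac{27}2$ and $\langle q(R)h_v,h_v\rangle\le12\,|h_v|^2$.
\end{lemma}

\begin{proof}
By equivariance it suffices to work at $eH$. Let $\{e_i\}$ be an orthonormal basis of $\m$ which diagonalizes $h=h_v$, with eigenvalues $\lambda_i$. The sectional curvatures of a normal homogeneous space are (see \cite[Chapter 7]{Be87})
$$
K_{ij}=x_{ij}+\tfrac14y_{ij},\qquad x_{ij}=|[e_i,e_j]_\h|^2=\sum_s\langle[Z_s,e_i],e_j\rangle^2,\qquad y_{ij}=|[e_i,e_j]_\m|^2 .
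$$
We have $\sum_jx_{ij}=\langle\Cas e_i,e_i\rangle=12$. Since $\g$ is simple, $-\tr(\ad X)^2$ takes the same value on all unit vectors $X\in\g$. Summing over the three $Z_s$ shows that this value is $\frac13\tr_\g\Cas=\frac13(3\cdot2+7\cdot12)=30$. Taking $X=e_i$ gives
$$
30=\sum_s|[e_i,Z_s]|^2+\sum_j(x_{ij}+y_{ij})=12+12+\sum_jy_{ij}.
$$
Hence $\sum_jy_{ij}=6$ and $E=\sum_jK_{ij}=\frac{27}2$.

From $q(R)=2E-2\mathring R$ we get $\langle q(R)h,h\rangle=\sum_{i,j}K_{ij}(\lambda_i-\lambda_j)^2$. The two parts of this sum satisfy
\begin{align*}
\sum_{i,j}x_{ij}(\lambda_i-\lambda_j)^2&=\sum_s|(Z_s)_*h|^2=\langle\Cas h,h\rangle=6|h|^2,\\
\tfrac14\sum_{i,j}y_{ij}(\lambda_i-\lambda_j)^2&\le\tfrac12\sum_{i,j}y_{ij}(\lambda_i^2+\lambda_j^2)=6|h|^2 .\qedhere
\end{align*}
\end{proof}

\begin{proof}[Proof of Theorem \ref{Berger}]
By Lemmas \ref{pfaffian} and \ref{estimate}, the $h_v$ form a $5$-dimensional space of TT Killing tensors, and
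\[
\langle(\Delta_L-2E)h_v,h_v\rangle\le(24-27)\,|h_v|^2=-3\,|h_v|^2 .\qedhere
\]
\end{proof}

\begin{rmk}
One can check the constants against \cite{SWW22}. The bracket $[\cdot,\cdot]_\m$ is in fact the ${\rm G}_2$ cross product, so $y_{ij}=1$ for $i\ne j$ and the last sum in Lemma \ref{estimate} equals $\frac72|h|^2$. The Rayleigh quotient of $h_v$ for $\Delta_L$ is then $19$. For the metric $30g$ induced by the Killing form this becomes $\frac{19}{30}$, the eigenvalue found there.
\end{rmk}

\end{document}
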